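\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\K{\mathcal K}
\def\D{\mathcal D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Interpolation of curves on rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14J45, 14M22}

\begin{abstract}
On any smooth complex $n$-fold, we show that the normal bundle of a general
rational curve through $n+1$ general points is the most balanced quotient
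that its restricted tangent bundle allows. On any rationally connected
projective manifold, we deduce an exact formula for the number of general
points on a curve of given genus and large class, outside a borderline case.
Interpolation holds if every subsheaf of $T_X$ has slope less than
$-K_X\cdot\beta/(n-1)$, and fails if some subsheaf has greater slope. In
particular, every smooth Fano complete intersection of dimension at least 3
contains interpolating curves of every genus and every large degree, while
some Fano manifolds of Picard number one contain none of large degree.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Notions of interpolation}
Let $X$ be a smooth complex projective variety of dimension $n\geq3$ and
$\beta$ a numerical class of curves. Denote by $\tau_g(\beta)$ the largest
$t$ such that $t$ general points of $X$ lie on the image of a map of class
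$\beta$ from a smooth connected curve of genus $g$. The interpolation problem
is to compute this number. A curve with normal bundle $N$ should depend on
$\chi(N)$ parameters, and each point imposes $n-1$ conditions. So the
\emph{expected number} of points is
\[
\left\lfloor\frac{-K_X\cdot\beta+(n-3)(1-g)}{n-1}\right\rfloor .
\]

A bundle on a curve has \emph{natural cohomology} if $h^0\cdot h^1=0$.
Following \cite{ran}, a smooth curve $C\subset X$ is \emph{balanced} if $N$ is
generically generated, $H^1(N)=0$, and $N(-D)$ has natural cohomology for a
general effective divisor $D$ of every degree. A balanced curve deforms
through the expected number of general points. By a theorem of Atanasov
\cite[\S8]{atanasov}, it is also \emph{ultra-balanced} in the sense of
\cite{ran}, so points may be replaced by general incidence conditions of any
codimensions. A free rational curve is balanced exactly when the degrees of
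the summands of $N$ differ by at most 1.

\subsection{Known results}
For $X=\P^n$, interpolation was proved by Sacchiero \cite{sacchiero} for
rational curves, by Atanasov, Larson and Yang \cite{aly} for nonspecial
curves, and by Larson and Vogt \cite{lv} for Brill--Noether curves, with an
explicit list of exceptions.

For other varieties the work has proceeded one class at a time. Coskun and
Riedl \cite{cr} treated rational curves of low degree on general complete
intersections. Ran \cite{ran0,ran} constructed balanced curves of any genus on
a \emph{general} Fano hypersurface. He obtained all large degrees when the
index is one, and certain arithmetic progressions of degrees otherwise.
Mioranci \cite{mioranci} determined when a general hypersurface contains
rational curves with balanced restricted tangent bundle. Coskun, Larson and
Vogt \cite{clv} showed that on a Grassmannian the summands of $N$ differ by at
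most 2 for a general rational curve, and observed that $T_X|_C$ can obstruct
balance; see also \cite{cao}. Cela and Lian \cite{cl} settled the case of
rational curves on the blowup of $\P^n$ in a linear space, where the
obstruction comes from the projection. Iwasaki \cite{iwasaki} found
obstructions on toric varieties. A recent survey is \cite{survey}.

Two earlier results concern general ambient varieties and are the closest to
ours. Shen \cite{shen} analyzed unbalanced families of rational curves on
threefolds through the surfaces they sweep out. He showed that on a Fano
threefold of Picard number one, the only unbalanced very free family is that
of conics in $\P^3$. Lehmann and Riedl \cite{lr}, using a Grauert--M\"ulich
theorem from \cite{prt}, showed that the splitting of $T_X|_C$ approximates
the Harder--Narasimhan filtration of $T_X$. The question whether anything
obstructs balance in high degree on a Fano manifold was left open in
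\cite[\S1.4]{ran}.

\subsection{New results}
We prove the following.
\begin{itemize}
\item (Theorem \ref{main} and Corollary \ref{formula}.) Let $C$ be a general
member of any component of the space of smooth rational curves on any smooth
$n$-fold $X$. If these curves pass through $n+1$ general points, then
\[
h^0(N(-t))=\max\{\chi(N(-t)),\ h^0(T_X|_C(-t))\}\qquad(t\geq3).
\]
Thus $T_X|_C$ determines $N$, and $N$ is balanced if $T_X|_C$ is. The number
$n+1$ cannot be lowered.

\item (Theorem \ref{rc}.) Let $X$ be rationally connected, and let $\alpha$ be
interior to the cone spanned by free rational curves. Suppose that
$c_1(Q)\cdot\alpha/(\rk Q-1)$ is minimized by a unique torsion-free quotient
$Q$ of $T_X$ of rank $k\geq2$. Then there is a constant $c$ such that
\[
\tau_g(\beta)=\left\lfloor\frac{c_1(Q)\cdot\beta+(k-3)(1-g)}{k-1}\right\rfloor
\]
for all $g$ and all integral $\beta$ in a cone around $\alpha$ with
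$\deg\beta\geq c(g+1)$.

\item (Corollary \ref{criterion}.) Classes of this kind contain balanced
curves if the maximal $\alpha$-slope of a subsheaf of $T_X$ is less than
$-K_X\cdot\alpha/(n-1)$. They contain none if it is greater. The first
condition is weaker than semistability.

\item (Corollary \ref{fano} and Example \ref{kanemitsu}.) A Fano manifold of
Picard number one with semistable tangent bundle contains balanced curves of
genus $g$ in every class of degree at least $c(g+1)$. This covers \emph{every}
smooth Fano complete intersection of dimension at least 3, with no
arithmetical condition on the degree. On the other hand, there is a Fano
14-fold of Picard number one on which interpolation fails in all large
degrees.
\end{itemize}
We do not decide the borderline case, in which the two slopes are equal or the
minimizing quotient is not unique. Nor do we try to optimize $c$.

\subsection{Methods}
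The proof of the first result is differential-geometric and involves no
degeneration. Let $\O(a)$ be the lowest summand of $N$. Projecting onto the
lowest summands defines a Pfaffian system on the space of curves. (For
structures of this general kind on moduli spaces of submanifolds, see e.g.\
\cite{merkulov}.) We show that the summands of degree at least $a+2$ are
Cauchy characteristics of the system. The curves in a characteristic leaf
sweep out a submanifold $W\subset X$, and we construct a map $W\to\P^a$ taking
them to rational normal curves. If $a\geq n$, this map is not dominant. An
adjunction estimate then forces the high summands of $N$ to lift to $T_X|_C$.
The manifold $W$ plays the role of Shen's surfaces.

Since this result holds on every variety, it can be applied to blowups. That
gives control of rational curves with nodes, and so of curves of any genus.
It remains to know $T_X|_C$ up to an error that is small compared with the
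degree, and for this we follow \cite{prt,lr}.

\subsection{Contents}
Standard facts are collected in \S\ref{bundles}, and the adjunction estimate
is proved in \S\ref{rnc}. Rational curves are treated in \S\ref{rational} and
higher genus in \S\ref{genus}. The formula for $\tau_g(\beta)$ is proved in
\S\ref{rcsec} and applied to Fano manifolds in \S\ref{fanosec}.

\section{Bundles on rational and nodal curves}\label{bundles}
We work over $\C$. Throughout, $X$ is a smooth variety of dimension $n\geq3$.

\subsection{Basics}
For a bundle $V$ on $\P^1$, let $b^-(V)$ and $b^+(V)$ be the least and the
greatest degree of a line bundle summand. Let $V_{\geq t}$ be the canonical
subbundle formed by the summands of degree at least $t$. We call $V$ balanced
if $b^+(V)-b^-(V)\leq1$; equivalently, all its twists have natural cohomology.
On a curve of any genus we call a bundle balanced if it satisfies the
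conditions imposed on $N$ in the Introduction. The two uses agree for globally
generated bundles on $\P^1$.

\begin{lem}\label{nodal}
Let $\Gamma$ be an irreducible rational curve with $g$ nodes and no other
singularities, with normalization $\nu:\P^1\to\Gamma$. Let $V$ be a bundle on
$\Gamma$ such that $\nu^*V$ is balanced. Then $V\otimes L$ has natural
cohomology for a general line bundle $L$ of any given degree $d$.
\end{lem}
\begin{proof}
Let $p_j,q_j$ lie over the $j$-th node. Then $L$ is given by gluing constants
$c_j\in\C^*$, and $H^0(V\otimes L)$ consists of the sections $s$ of
$(\nu^*V)(d)$ with $s(q_j)=c_js(p_j)$ for all $j$. If we set all $c_j=0$, the
solution space becomes $H^0((\nu^*V)(d-g))$. This has dimension
$\max\{0,\chi(V\otimes L)\}$. Now apply semicontinuity.
\end{proof}

\subsection{Gluing and smoothing}
A nonconstant map $f:\P^1\to X$ is \emph{free} if $b^-(f^*T_X)\geq0$ and
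\emph{very free} if $b^-(f^*T_X)\geq1$. We use the following facts from
\cite[II.3, II.7]{kollar}.

The deformations of a free curve dominate $X$, and a general one avoids any
given subset of codimension 2. A general deformation of a very free curve is
an embedding. A map $f$ from a tree of rational curves can be smoothed,
keeping fixed the images of a set $\Delta$ of smooth points, provided
$H^1(f^*T_X(-\Delta))=0$. This vanishing holds if $f^*T_X(-\Delta)$ is
globally generated on each component. In particular, free curves through a
common point can be attached to a contracted $\P^1$, and the resulting
\emph{comb} can be smoothed.

\begin{lem}\label{glue}
Let $f$ be a general fibre of a smoothing of a map to $X$ from a tree with
components $C_i\cong\P^1$. Let $V$ be a bundle defined near the image of the
tree. Then
\[
\sum b^-(V|_{C_i})\leq b^-(f^*V),\qquad b^+(f^*V)\leq\sum b^+(V|_{C_i}).
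\]
\end{lem}
\begin{proof}
Twist $V$ by a line bundle of degree $-b^+(V|_{C_i})$ on each $C_i$, and by a
further $-1$ on one component. Working outward from that component, we see
that $H^0=0$. With $b^-$ in place of $b^+$, we get $H^1=0$. The line bundles
extend to the family after a base change, so semicontinuity applies.
\end{proof}

Let $N_1(X)_\Z$ be the lattice of numerical classes of integral 1-cycles.

\begin{lem}\label{lattice}
If $X$ is projective and rationally connected, then the classes of free
rational curves generate $N_1(X)_\Z$.
\end{lem}
\begin{proof}
By Tian and Zong \cite{tz}, the Chow group of 1-cycles on $X$ is generated by
rational curves. Very free curves pass through every point
\cite[IV.3.9]{kollar}. After attaching enough of them to a given rational
curve, some subcomb smooths to a free curve \cite[II.7.9, II.7.10]{kollar}.
\end{proof}

\section{Rational normal curves in projective space}\label{rnc}
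The normal bundle of a rational normal curve in $\P^a$ is a sum of copies of
$\O(a+2)$. The next result limits how such a curve can move inside a proper
subvariety.

\begin{prop}\label{adjunction}
Let $W$ be a connected complex manifold and $C\subset W$ a smooth rational
curve with normal bundle $N$. Let $\varphi:W\to\P^a$ be a holomorphic map
taking $C$ isomorphically onto a rational normal curve of degree $a$. Assume
that $b^-(N)\geq a+1$ and $\dim W<a$. Then the induced map
$N\to N_{\varphi(C)/\P^a}$ vanishes on $N_{\geq a+2}$.
\end{prop}
\begin{proof}
Suppose not. The Zariski closure $Y$ of $\varphi(W)$ is then irreducible and
nondegenerate, of dimension $m\geq2$.

We first bound $m$, by the usual argument for ample normal bundles
\cite{hartshorne}. Filter $H^0(W,\varphi^*\O(d))$ by the order of vanishing
along $C$. The $j$-th graded piece embeds in $H^0(C,(\Sym^jN^*)(da))$. This
space is zero for $j\geq d>0$, and it always has dimension at most
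$(da+1)\rk\Sym^jN$. So the Hilbert function of $Y$ is $O(d^{\dim W})$, and
$m\leq\dim W<a$.

Put $t=a+2$, and let $D\subset C$ consist of $t$ distinct points. Since
$H^1(N(-D))=0$, the small deformations of $(C,D)$ in $W$ form a connected
manifold $S$ \cite{kodaira}. The evaluation map $S\to W^t$ is a submersion,
with relative tangent space $H^0(N(-D))$ at $(C,D)$. By assumption, some
element of this space moves $\varphi(C)$ to first order. After shrinking $S$,
the same is true at every point of $S$.

Let $\mathcal H$ be the Zariski closure of the image of $S$ in the variety of
$t$-pointed rational normal curves. It is irreducible, and its members lie in
$Y$. The evaluation map $\mathcal H\to Y^t$ is dominant, because every
nonempty open subset of $W$ has Zariski dense image in $Y$. Its differential
has a nonzero kernel at a Zariski dense set of points. By generic smoothness,
$\dim\mathcal H\geq tm+1$.

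Let $\tilde Y\to Y$ be a projective resolution, with canonical class $K$ and
hyperplane class $H$. Let $\tilde C$ be the strict transform of a general
member of $\mathcal H$. It moves in a covering family, so it is free, and
$\dim\mathcal H\leq-K\cdot\tilde C+m-3+t$. Therefore
\begin{equation}\label{lower}
-K\cdot\tilde C\geq(a+1)(m-1)+3 .
\end{equation}

Now cut $\tilde Y=Y_m\supset Y_{m-1}\supset\dots\supset Y_1$ by general
hyperplanes. For $i\geq2$, Kawamata--Viehweg vanishing gives
$H^1(K_{Y_i}+(i-1)H)=0$. So $H^0(K_{Y_i}+iH)$ surjects onto
$H^0(K_{Y_{i-1}}+(i-1)H)$. Hence
\[
h^0(K+mH)\geq h^0(K_{Y_1}+H)\geq\deg Y-1\geq a-m\geq1 .
\]
The curve $\tilde C$ passes through $a-m$ general points of $\tilde Y$. Some
member of $|K+mH|$ contains all of these points but the last. It does not
contain $\tilde C$, so $(K+mH)\cdot\tilde C\geq a-m-1$. As
$H\cdot\tilde C=a$, this gives $-K\cdot\tilde C\leq(a+1)(m-1)+2$,
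contradicting \eqref{lower}.
\end{proof}

\section{Rational curves in any variety}\label{rational}
Here $X$ need not be complete.

\begin{thm}\label{main}
Let $C$ be a general member of an irreducible component of the space of smooth
rational curves on $X$. Let $N$ be its normal bundle, and put $E=T_X|_C$ and
$a=b^-(N)$. Assume $a\geq n$, that is, the deformations of $C$ pass through
$n+1$ general points. Then the sequence
\[
0\to T_C\to E\to N\to0
\]
splits over $N_{\geq a+2}$.
\end{thm}

The hypothesis holds, for instance, if $b^-(E)\geq n$.

\begin{cor}\label{formula}
In the situation of Theorem \ref{main}, write $E=\bigoplus\O(b_i)$ with
$b_1\leq\dots\leq b_n$.
\begin{enumerate}
\item[(i)] For $t\geq3$, we have $h^0(N(-t))=\max\{\chi(N(-t)),h^0(E(-t))\}$.
\item[(ii)] The maximal number of general points on a deformation of $C$ is
\[
a+1=1+\min_{2\leq k\leq n}\left\lfloor\frac{b_1+\dots+b_k-2}{k-1}\right\rfloor .
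\]
\item[(iii)] If $E$ is balanced, or if $b_n\leq\deg N/(n-1)$, then $N$ is
balanced.
\end{enumerate}
\end{cor}
\begin{proof}
(i) For $t\geq3$, the map $H^0(E(-t))\to H^0(N(-t))$ is injective, so both
numbers are lower bounds. The first is attained for $t\leq a+1$. By the
theorem, the second is attained for $t\geq a+2$.

(ii) For each $k$, taking $t=a+1$ gives
$\sum_{i>k}(b_i-a)\leq\chi(N(-a-1))$. This says
$b_1+\dots+b_k-2\geq(k-1)a$. Now let $k$ be the number of $b_i$ that are at
most $a+1$. Since $H^1(N(-a-2))\neq0$, we have
$h^0(E(-a-2))>\chi(N(-a-2))$. This says $b_1+\dots+b_k-2<(k-1)(a+1)$. As
$b_1\geq2$, it also forces $k\geq2$.

(iii) If $N$ is unbalanced, its top summand lifts to $E$. Then
$b_n\geq b^+(N)>\deg N/(n-1)$, and $b_n\geq a+2\geq b_1+2$.
\end{proof}

\begin{example}
A general rational curve of degree $n-1$ in $\P^n$ has
\[
E=\O(n)^{n-1}\oplus\O(n-1),\qquad N=\O(n+1)^{n-2}\oplus\O(n-1).
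\]
So the theorem fails for $a=n-1$. It also fails in characteristic 2, where
rational curves of even degree in $\P^3$ are never balanced \cite{clv}.
\end{example}

We turn to the proof of Theorem \ref{main}. We may assume
$N_{\geq a+2}\neq0$.

\subsection{A Pfaffian system}
In the relevant component of $\Mor(\P^1,X)$, let $M$ be the open set of
embeddings $f$ for which $E=f^*T_X$ and $N$ have their generic splitting
types. It is smooth, with tangent space $H^0(E)$ at $f$. The theorem asserts
that $h^0(E(-t))=h^0(N(-t))$ for $t\geq a+2$. This depends only on the
splitting types, so it suffices to prove it at one point of $M$. We may
therefore replace $M$ by any small analytic open subset. We usually omit $f$
from the notation, and write $T=T_{\P^1}\subset E$.

Let $z$ be an affine coordinate on $\P^1$. Let $P_d=H^0(\O(d))$ be the space
of polynomials in $z$ of degree at most $d$. Let $r\geq1$ be the multiplicity
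of $\O(a)$ in $N$. A basis of $\Hom(N,\O(a))$, chosen holomorphically in $f$,
gives a surjection
\[
\eta:E\to N\to\O(a)\otimes\C^r .
\]
Its kernel $G$ is an extension of $N_{\geq a+1}$ by $T$. On global sections,
$\eta$ defines a 1-form $\omega$ on $M$ with values in $P_a\otimes\C^r$. Since
$H^1(G)=0$, this form is surjective at each point, with kernel $H^0(G)$.

For $p\in\C$, the value $\omega(u)(p)$ depends only on $u(p)$. So, in local
coordinates $x_i$ on $X$, the form $\omega(\cdot)(p)$ is a combination of the
forms $d(x_i(f(p)))$, with functions on $M$ as coefficients. It follows that
\begin{equation}\label{local}
d\omega(w,u)(p)=0\qquad\text{whenever } w(p)=u(p)=0 .
\end{equation}

The Lie algebra $\mathfrak g=\mathfrak{sl}(P_a)\oplus\mathfrak{gl}_r$ acts
faithfully on $P_a\otimes\C^r$. Call a vector $w\in H^0(G)$
\emph{characteristic} if
\[
\iota_wd\omega=(B_w+A_w)\,\omega\qquad\text{for some }(B_w,A_w)\in\mathfrak g.
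\]
The pair $(B_w,A_w)$ is unique and linear in $w$. Let $\D\subset H^0(G)$ be
the space of characteristic vectors. For $B\in\mathfrak{sl}(P_a)$, define
\[
\hat B:P_{a-1}\to P_{a+1},\qquad \hat Bk=B(zk)-zB(k).
\]
If $\hat B=0$, then $B$ is scalar and hence zero. Counting dimensions, we see
that $B\mapsto\hat B$ is a bijection from $\mathfrak{sl}(P_a)$ to
$\Hom(P_{a-1},P_{a+1})$.

Each $\xi=\xi(z)\partial_z\in H^0(T)$ defines a vector field on $M$, whose
flow reparametrizes the curves. Reparametrizing changes $\omega$ by the action
of $SL_2$ on $P_a$ and by a change of basis in $\C^r$. Since $\omega(\xi)=0$,
the Lie derivative $L_\xi\omega$ equals $\iota_\xi d\omega$. Thus $\xi$ is
characteristic, with $B_\xi k=\xi k'-\frac a2\xi'k$, and so
\begin{equation}\label{reparam}
\hat B_\xi k=\xi k .
\end{equation}

The key point is that being characteristic is a pointwise condition on $\P^1$.

\begin{lem}\label{pointwise}
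There are a subbundle $G'$ with $T\subset G'\subset G$ and a bundle map
$\lambda:G'\to P_{a-1}^*\otimes\O(a+1)$ with the following properties.
\begin{enumerate}
\item[(i)] $\D=H^0(G')$, and $\lambda(w)=\hat B_w$ for all $w\in\D$.
\item[(ii)] $N_{\geq a+2}\subset G'/T\subset N_{\geq a+1}$, and
$b^-(G'/T)\geq a+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U=H^0(E(-1))$ be the space of sections of $E$ vanishing at $\infty$. The
sections vanishing at $p\in\C$ are those of the form $(z-p)v$ with $v\in U$.
For $w\in H^0(E)$, define
\[
\lambda_w:U\to P_{a+1}\otimes\C^r,\qquad
\lambda_w(v)=d\omega(w,zv)-z\,d\omega(w,v).
\]
The value of $\lambda_w(v)$ at $p$ is $d\omega(w,(z-p)v)(p)$. By
\eqref{local}, this vanishes if $w(p)=0$. Since $E$ is globally generated,
$w\mapsto\lambda_w$ is induced by a bundle map
\[
\lambda:E\to\Hom(U,\C^r)\otimes\O(a+1).
\]
Because $H^1(G(-1))=0$, the map $\eta:U\to P_{a-1}\otimes\C^r$ is onto.
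Composing with it embeds $P_{a-1}^*$ in $\Hom(U,\C^r)$. Define $G'$ as the
kernel of the induced map
\begin{equation}\label{quot}
G\to\bigl(\Hom(U,\C^r)/P_{a-1}^*\bigr)\otimes\O(a+1).
\end{equation}
Thus $w\in H^0(G)$ lies in $H^0(G')$ if and only if
$\lambda_w=\hat B\circ\eta$ for some $B\in\mathfrak{sl}(P_a)$.

If $w$ is characteristic, this holds with $B=B_w$, because $A_w$ commutes with
multiplication by $z$. Conversely, suppose $w\in H^0(G)$ and
$\lambda_w=\hat B\circ\eta$. Put
\[
\delta(u)=d\omega(w,u)-B\omega(u),\qquad u\in H^0(E).
\]
Then $\delta(zv)=z\delta(v)$ for $v\in U$. So $\delta(u)(p)=0$ whenever
$u(p)=0$, and $\delta$ is induced by a bundle map $E\to\O(a)\otimes\C^r$. For
$\xi\in H^0(T)$, we have $\omega(\xi)=0$ and
\[
d\omega(w,\xi)=-(B_\xi+A_\xi)\,\omega(w)=0 .
\]
Hence this bundle map factors through $N$, and so it equals $A\eta$ for some
$A\in\mathfrak{gl}_r$. Thus $w$ is characteristic. This proves (i).

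By (i), we have $T\subset G'$. So \eqref{quot} factors through
$G/T=N_{\geq a+1}$. A map from $N_{\geq a+1}$ to a sum of copies of $\O(a+1)$
kills $N_{\geq a+2}$ and is a constant matrix on the remaining summands. Its
kernel is therefore the sum of $N_{\geq a+2}$ and some copies of $\O(a+1)$.
This proves (ii).
\end{proof}

\subsection{The characteristic leaves}
The space $\D$ is defined by linear equations with holomorphic coefficients.
Shrinking $M$, we may assume that it is a subbundle of $T_M$. By the
description just given, $G'$ then has constant rank as well.

Let $w,w'$ be vector fields in $\D$, and write $\Theta_w=B_w+A_w$. Then
$L_w\omega=\Theta_w\omega$, and likewise for $w'$. It follows that
$\omega([w,w'])=-(L_w\omega)(w')=0$ and
\[
L_{[w,w']}\omega=
\bigl(w\Theta_{w'}-w'\Theta_w-[\Theta_w,\Theta_{w'}]\bigr)\omega .
\]
The expression in parentheses lies in $\mathfrak g$, so $\D$ is involutive.
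Taking $\mathfrak{sl}(P_a)$-components shows that, on each leaf, the 1-form
$B$ satisfies
\[
dB(w,w')=[B_w,B_{w'}] .
\]
This is the integrability condition for the equation $dh=Bh$. So on a small
leaf $\Lambda$ through a point $f_0$, there is a holomorphic map
$h:\Lambda\to SL(P_a)$ with $dh=Bh$.

Let $\P^a$ be the space of lines in $P_a^*$, and define
\[
\varphi:\Lambda\times\P^1\to\P^a,\qquad
\varphi(f,p)=\bigl[\,k\mapsto(h(f)k)(p)\,\bigr].
\]
For each $f$, the map $\varphi(f,\cdot)$ embeds $\P^1$ as a rational normal
curve. Let $\ev:\Lambda\times\P^1\to X$ be the evaluation map.

\begin{lem}\label{factor}
The map $\ev$ has constant rank, and the image of its differential at $(f,p)$
is the fibre of $G'$ at $p$. The differential of $\varphi$ vanishes on
$\ker(d\ev)$.
\end{lem}
\begin{proof}
The first assertion holds because $T_f\Lambda=H^0(G')$, and $G'$ is globally
generated and contains $T$.

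For the second, we may assume by continuity that $p\neq\infty$. The kernel of
the functional $\varphi(f,p)$ consists of the polynomials $h(f)^{-1}((z-p)k)$
with $k\in P_{a-1}$. A tangent vector to $\P^a$ at $\varphi(f,p)$ may be
regarded as a linear form on this kernel, and hence on $P_{a-1}$. Since
$dh=Bh$, the vector $d\varphi(w,c\,\partial_z)$ is the form
\[
k\mapsto\bigl(B_w((z-p)k)\bigr)(p)+c\,k(p)=(\hat B_wk)(p)+c\,k(p).
\]
By Lemma \ref{pointwise} and \eqref{reparam}, this form is the image under
$\lambda$ of
\[
w(p)+c\,f'(p)=d\ev(w,c\,\partial_z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C=f_0(\P^1)$. By Lemma \ref{factor} and the constant rank theorem, $\ev$
maps a neighbourhood of each point $(f_0,p)$ onto a submanifold of $X$, and
$\varphi$ descends to that submanifold. Since $f_0$ is an embedding, these
germs glue along $C$. We obtain a connected locally closed submanifold
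$W\subset X$ containing $C$, with $T_W|_C=G'$, and a holomorphic map
$W\to\P^a$ taking $C$ isomorphically onto a rational normal curve.

We have $\dim W\leq\rk G=n-r<a$. Moreover, $N_{C/W}=G'/T$ satisfies
$b^-(N_{C/W})\geq a+1$ and contains $N_{\geq a+2}$. By Proposition
\ref{adjunction}, the map $N_{C/W}\to N_{C/\P^a}$ kills $N_{\geq a+2}$.

The sequence $0\to T\to G'\to N_{C/W}\to0$ is the pullback, by this map, of
the normal sequence of $C$ in $\P^a$. So it splits over $N_{\geq a+2}$. Since
$G'\subset E$, the theorem follows.
\end{proof}

\section{Curves of any genus}\label{genus}
From now on $X$ is projective. Fix a torsion-free quotient $Q=T_X/F$ of rank
$k\geq2$, where $F=0$ is allowed. Conditions on $F$ are void when $F=0$. Let
$X^\circ$ be the open set where $Q$ is locally free; its complement has
codimension at least 2. Given $\beta$ and $g$, put
\begin{equation}\label{theta}
\begin{split}
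\theta&=\frac{c_1(Q)\cdot\beta+2g-2}{k-1},\\
\tau&=\lfloor\theta\rfloor+1-g
=\left\lfloor\frac{c_1(Q)\cdot\beta+(k-3)(1-g)}{k-1}\right\rfloor .
\end{split}
\end{equation}

\subsection{The upper bound}
\begin{lem}\label{upper}
If $c_1(Q)\cdot\beta\geq2k$, then $\tau_g(\beta)\leq\max\{g,\tau\}$.
\end{lem}
\begin{proof}
Suppose a family of maps of genus $g$ and class $\beta$ passes through $t>g$
general points. Let $f:C\to X$ be a general member, with marked divisor $D$.

Let $F_C\subset f^*T_X$ be the subbundle that agrees generically with $F$. The
map $\det F\to\bigwedge^{n-k}T_X$ pulls back to a nonzero map
$f^*\det F\to\det F_C$. So $Q_C=f^*T_X/F_C$ has degree at most
$c_1(Q)\cdot\beta$. Let $V$ be the cokernel of $T_C\to Q_C$, modulo torsion.
Either $V$ has rank $k-1$ and slope at most $\theta$, or $V=Q_C$. In the
second case its slope is at most $c_1(Q)\cdot\beta/k$, which is again at most
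$\theta$ by hypothesis.

The bundle $V$ is a quotient of the normal sheaf of $f$. By generic smoothness
of the evaluation map, $H^0(V)\to V|_D$ is onto. If $H^1(V)\neq0$, then $V$
surjects onto a line bundle $L\subset K_C$. Then $H^0(L)\to L|_D$ is onto,
contrary to $t>g$. Hence $H^1(V)=0$, and
$t\leq\chi(V)/\rk V\leq\theta+1-g$.
\end{proof}

\subsection{Smoothing nodal curves}
\begin{prop}\label{smoothing}
Let $f:\P^1\to X^\circ$ have class $\beta$. Let $p_1,q_1,\dots,p_g,q_g$ be
distinct points with $f(p_j)=f(q_j)=x_j$, where the $x_j$ are distinct. Assume
\begin{equation}\label{margins}
b^-(f^*T_X)\geq4g+n,\quad b^+(f^*Q)\leq\theta-4g,\quad
b^-(f^*F)\geq\theta+g+1 .
\end{equation}
Then $\tau\geq g$, and there is a family of smooth curves $C\subset X$ of
class $\beta$ and genus $g$, with general moduli, passing through $\tau$
general points. If $F=0$, then its general member is balanced.
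\end{prop}
\begin{proof}
The first two inequalities give $\theta\geq8g+n$, so $\tau>g$. All three
inequalities are open conditions on $f$. Put $\Delta=\sum(p_j+q_j)$.

\emph{Step 1: general position.} For every effective divisor $Z$ of degree 2,
we have $H^1(f^*T_X(-\Delta-Z))=0$. So among deformations of $f$ that fix
$f|_\Delta$, each of the following conditions has the codimension indicated.
\begin{itemize}
\item $f(p)=f(q)$, for given distinct $p,q$ not both in $\Delta$: codimension
$n\geq3$.
\item $f'(p)\in F$, for given $p$: codimension $k\geq2$.
\item $f'(p_j)$ and $f'(q_j)$ are dependent modulo $F$: codimension
$k-1\geq1$.
\end{itemize}
After a general deformation, none of these occurs for any $p$, $q$ or $j$.
Then $\Gamma=f(\P^1)$ has nodes at the $x_j$ and no other singularities, and
its Zariski tangent spaces meet $F$ only in zero. Hence $F|_\Gamma$ is a
subbundle of the normal bundle $N_\Gamma$. The quotient
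$\bar N=N_\Gamma/F|_\Gamma$ has rank $k-1$ and slope $\theta$.

\emph{Step 2: blowing up.} Blow up the points $x_j$ in $X^\circ$. Then, in
each exceptional divisor, blow up the line corresponding to the tangent plane
of $\Gamma$. Let $X'$ be the resulting variety and $C'\cong\P^1$ the strict
transform of $\Gamma$.

Near a node, choose analytic coordinates in which $\Gamma$ is given by
$xy=z_1=\dots=z_{n-2}=0$. Along the branch $y=0$, the conormal bundle of
$\Gamma$ has basis $x\,dy,dz_1,\dots,dz_{n-2}$. The functions $x$, $y/x$ and
$z_i/x^2$ are coordinates on $X'$ near this branch. So the conormal bundle of
$C'$ has basis $dy/x,dz_1/x^2,\dots,dz_{n-2}/x^2$. Consequently
\[
N':=N_{C'/X'}=f^*N_\Gamma(-2\Delta),\qquad
E':=T_{X'}|_{C'}\subset f^*T_X .
\]
The map $f^*T_X\to f^*N_\Gamma$ is generically onto. Therefore
\[
a:=b^-(N')\geq b^-(f^*T_X)-4g\geq n .
\]

The curve $C'$ meets each of the second exceptional divisors transversally at
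two points, and it misses the strict transforms of the first ones. So a small
deformation of $C'$ in $X'$ is again the strict transform of a curve with
nodes at the $x_j$ and the same tangent planes. All the properties obtained so
far persist. We may therefore assume that Theorem \ref{main} applies to
$C'\subset X'$.

\emph{Step 3: $f^*\bar N$ is balanced.} Put $N''=f^*\bar N(-2\Delta)$. It has
slope $\theta'=\theta-4g$, and there is an exact sequence
\[
0\to f^*F(-2\Delta)\to N'\to N''\to0 .
\]
Let $t$ be $\lfloor\theta'\rfloor+1$ or $\lfloor\theta'\rfloor+2$. We claim
that $N''(-t)$ has natural cohomology.

If $t\leq a+1$, then $H^1(N'(-t))=0$, and so $H^1(N''(-t))=0$. Suppose instead
that $t\geq a+2$. By the third inequality in \eqref{margins}, every section of
$N''(-t)$ lifts to $N'(-t)$. By Theorem \ref{main}, it lifts further to
$E'(-t)\subset f^*T_X(-t)$. By the second inequality, $H^0(f^*Q(-t))=0$. So
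the lift takes values in $F$, and the original section is zero. This proves
the claim.

For the smaller value of $t$ we have $\chi(N''(-t))\geq0$, and for the larger
we have $\chi(N''(-t))<0$. So the claim gives
$b^-(N'')\geq\lfloor\theta'\rfloor$ and
$b^+(N'')\leq\lfloor\theta'\rfloor+1$, as required.

\emph{Step 4: smoothing.} By Lemma \ref{nodal}, for general line bundles
$L,L'$ on $\Gamma$ of degrees $\tau,\tau+1$, we have
\[
H^1(\bar N\otimes L^{-1})=0,\qquad H^0(\bar N\otimes L'^{-1})=0 .
\]
For any bundle $V$ on $\Gamma$, the vanishing of $H^1(f^*V(-\Delta))$ implies
that of $H^1(V)$. So \eqref{margins} gives $H^1(F|_\Gamma\otimes L^{-1})=0$
and $H^1(T_X|_\Gamma)=0$. The first of these yields
$H^1(N_\Gamma\otimes L^{-1})=0$. The second shows that the embedding of
$\Gamma$ extends over every small deformation of the abstract curve $\Gamma$.

Thus $\Gamma$ deforms to a smooth curve $C$ with general moduli, and $L,L'$
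deform with it. On $C$, a general line bundle of degree at least $g$ is
$\O(D)$ for a general effective divisor $D$. Hence $H^1(N_C(-D))=0$ for
general $D$ of degree $\tau$, and the deformations of $C$ pass through $\tau$
general points. If $F=0$, then also $H^0(N_C(-D))=0$ for general $D$ of degree
$\tau+1$. These two vanishings imply that $N_C$ is balanced.
\end{proof}

\section{Curves in rationally connected varieties}\label{rcsec}
Now assume that $X$ is rationally connected. Degrees of curve classes are
taken with respect to a fixed ample divisor. Let $\K\subset N_1(X)_{\mathbb R}$
be the convex cone spanned by the classes of free rational curves. By Lemma
\ref{lattice}, it has nonempty interior. If $X$ has Picard number one, $\K$ is
the whole positive ray.

For $\alpha\in\K$ and a nonzero torsion-free sheaf $V$, the $\alpha$-slope of
$V$ is $c_1(V)\cdot\alpha/\rk V$. Let $\mu^+_\alpha(V)$ be the supremum of the
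slopes of its nonzero subsheaves. Let $\mu^-_\alpha(V)=-\mu^+_\alpha(V^*)$ be
the infimum of the slopes of its nonzero torsion-free quotients. Since
$\alpha$ is movable, both are finite and attained \cite[\S2]{gkp}. They are
respectively convex and concave in $\alpha$, so they are continuous on the
interior of $\K$. An interior class is the sum of an element of $\K$ and a
positive multiple of a very free class. So $\mu^-_\alpha(T_X)>0$ for interior
$\alpha$.

\begin{thm}\label{rc}
Let $\alpha$ be an interior point of $\K$. Suppose that among the torsion-free
quotients of $T_X$ of rank at least 2, there is a unique one, $Q$, minimizing
\[
\frac{c_1(Q)\cdot\alpha}{\rk Q-1}.
\]
Put $k=\rk Q$. Then there are an open cone $\Omega\ni\alpha$ and a constant
$c$ with the following property. For every $g\geq0$ and every
$\beta\in\Omega\cap N_1(X)_\Z$ with $\deg\beta\geq c(g+1)$,
\[
\tau_g(\beta)=\left\lfloor\frac{c_1(Q)\cdot\beta+(k-3)(1-g)}{k-1}\right\rfloor .
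\]
This number is attained by smooth curves with general moduli. If $Q=T_X$,
these curves can be taken to be balanced.
\end{thm}

\begin{cor}\label{criterion}
Let $\alpha$ be an interior point of $\K$ with
$\mu^+_\alpha(T_X)\neq-K_X\cdot\alpha/(n-1)$. Then there are an open cone
$\Omega\ni\alpha$ and a constant $c$ such that the following holds for all
$g\geq0$ and all $\beta\in\Omega\cap N_1(X)_\Z$ with $\deg\beta\geq c(g+1)$.
\begin{enumerate}
\item[(i)] If $\mu^+_\alpha(T_X)<-K_X\cdot\alpha/(n-1)$, then $X$ contains a
smooth balanced curve of genus $g$ and class $\beta$ with general moduli.
\item[(ii)] If $\mu^+_\alpha(T_X)>-K_X\cdot\alpha/(n-1)$, then $\tau_g(\beta)$
is less than the expected number. So no curve of genus $g$ and class $\beta$
is balanced.
\end{enumerate}
\end{cor}
\begin{proof}
Put $s=-K_X\cdot\alpha/(n-1)$. For a nonzero saturated subsheaf
$F\subset T_X$ with quotient $Q$, we have
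\[
c_1(Q)\cdot\alpha-s(\rk Q-1)=s\rk F-c_1(F)\cdot\alpha .
\]
In case (i), the right side is always positive. So $T_X$ is the unique
minimizer, and Theorem \ref{rc} applies.

In case (ii), the right side is negative for some $F$. Since
$\mu^-_\alpha(T_X)>0$, the corresponding $Q$ has rank at least 2 and
$c_1(Q)\cdot\alpha>0$. For $\beta$ in a small cone around $\alpha$,
\[
\frac{-K_X\cdot\beta}{n-1}-\frac{c_1(Q)\cdot\beta}{\rk Q-1}
\geq\varepsilon\deg\beta
\]
with a fixed $\varepsilon>0$. For large $c$, the bound in Lemma \ref{upper} is
therefore less than the expected number.
\end{proof}

\begin{example}
Let $X=(\P^1)^3$ and $\alpha=(d_1,d_2,d_3)$ with $0<d_1\leq d_2\leq d_3$. Then
$T_X$ is $\alpha$-semistable only if the $d_i$ are equal. But case (i) holds
whenever $d_3<d_1+d_2$. If $d_3>d_1+d_2$, the minimizing quotient comes from
the projection to the first two factors.
\end{example}

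\subsection{Restricting sheaves to rational curves}
The following Grauert--M\"ulich estimate is essentially contained in
\cite[\S3]{prt} and \cite{lr}. We include the proof.

\begin{lem}\label{gm}
Let $M$ be a component of the space of free maps $\P^1\to X$ of class $\beta$.
Suppose that $\ev:M\times\P^1\to X$ has irreducible general fibre. Then for a
torsion-free sheaf $V$ of rank $r$ and general $f\in M$,
\[
\mu^-_\beta(V)-\tfrac{r-1}2\leq b^-(f^*V),\qquad
b^+(f^*V)\leq\mu^+_\beta(V)+\tfrac{r-1}2 .
\]
\end{lem}
\begin{proof}
By duality, it suffices to prove the second inequality. Shrink $M$ so that $V$
is locally free along all its curves and has constant splitting type. Let $s$
be the largest integer $\leq b^+(f^*V)$ such that $f^*V$ has no summand of
degree $s-1$. The bundles $(f^*V)_{\geq s}$ form a subbundle
$S\subset\ev^*V$.

Differentiating $S$ along the fibres of the smooth map $\ev$ gives a bundle
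map $T_{\ev}\to\mathcal Hom(S,\ev^*V/S)$. On $\{f\}\times\P^1$, the summands
of the target have degree at most $-2$. The source is an extension of
$T_{\P^1}$ by the kernel of $H^0(f^*T_X)\otimes\O\to f^*T_X$, and this kernel
is a sum of copies of $\O(-1)$. So the map is zero.

As the general fibre of $\ev$ is irreducible, $S$ descends generically to a
saturated subsheaf $V'\subset V$. A general $f$ avoids the locus where $V/V'$
is not locally free. Hence $f^*V'=(f^*V)_{\geq s}$, and this bundle has slope
at most $\mu^+_\beta(V)$. The degrees of its summands have no gaps, so the
largest exceeds the slope by at most $(r-1)/2$.
\end{proof}

Families with irreducible fibres are provided by combs, as in \cite{djhs}.

\begin{lem}\label{connected}
Let $\gamma$ be the class of a very free rational curve. There is a $d\geq1$
such that, for every $\ell\geq2$, the class $\ell d\gamma$ carries a component
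$M$ as in Lemma \ref{gm} whose general member is very free.
\end{lem}
\begin{proof}
Take an irreducible component of the space of 1-pointed very free curves of
class $\gamma$. Its evaluation map to $X$ has a geometric generic fibre with,
say, $d$ irreducible components. These are permuted by the Galois group of
$\C(X)$.

Let $\mathcal M$ be the stack of 1-pointed genus 0 stable maps of class
$\ell d\gamma$ all of whose components are free or contracted. Its evaluation
map to $X$ is smooth. In the geometric generic fibre, consider the combs with
a contracted marked handle and $\ell$ teeth from each of the $d$ components.
They form an irreducible Galois-invariant set.

The connected component of the fibre that contains this set is therefore
Galois-invariant. So it is the entire geometric generic fibre of some
connected component $\mathcal M'$ of $\mathcal M$. Being smooth, it is
irreducible. Let $M$ consist of the parametrizations of the smooth members of
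$\mathcal M'$. Then $M\times\P^1$ is a $PGL_2$-bundle over a dense open
substack of $\mathcal M'$, so its general fibre over $X$ is irreducible. Very
freeness follows from Lemma \ref{glue}.
\end{proof}

\subsection{Construction of the curves}
\begin{proof}[Proof of Theorem \ref{rc}]
Write $Q=T_X/F$, and let $X^\circ$ be as in \S\ref{genus}. For a class
$\gamma$, put $s(\gamma)=c_1(Q)\cdot\gamma/(k-1)$. We first claim that
\begin{equation}\label{strict}
\mu^+_\alpha(Q)<s(\alpha)<\mu^-_\alpha(F).
\end{equation}
Indeed, every torsion-free quotient $Q'\neq Q$ of $T_X$ satisfies
\[
c_1(Q')\cdot\alpha-s(\alpha)\rk Q'>-s(\alpha)
=c_1(Q)\cdot\alpha-s(\alpha)\rk Q .
\]
For $\rk Q'\geq2$ this is the hypothesis, and for $\rk Q'\leq1$ it follows
from $\mu^-_\alpha(T_X)>0$. Taking $Q'$ to be a proper quotient of $Q$ gives
the first inequality in \eqref{strict}. Taking $Q'=T_X/F_1$, with
$F_1\subsetneq F$ saturated, gives the second.

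By continuity, \eqref{strict} holds for all classes near $\alpha$. Choose such
classes $\alpha_1,\dots,\alpha_\rho$, rational and interior to $\K$, which
form a basis of $N_1(X)_{\mathbb R}$ and span a cone with $\alpha$ in its
interior. Each $\alpha_i$ is a positive rational combination of free classes,
one of which is very free. Smoothing a comb through a general point shows that
some multiple of $\alpha_i$ is the class of a very free curve.

Now apply Lemmas \ref{connected} and \ref{gm} with $\ell$ large. The margins
in \eqref{strict} grow linearly in $\ell$, while the errors in Lemma \ref{gm}
stay bounded. We obtain very free curves $R_i\subset X^\circ$, with classes
$\gamma_i$ proportional to $\alpha_i$, such that
\begin{equation}\label{teeth}
b^+(Q|_{R_i})\leq s(\gamma_i)-1,\qquad b^-(F|_{R_i})\geq s(\gamma_i)+1 .
\end{equation}

The $\gamma_i$ generate a sublattice of finite index in $N_1(X)_\Z$. By Lemma
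\ref{lattice}, free classes generate the finite quotient group, and so they
generate it as a monoid. Smoothing combs, we find free curves
$S_1,\dots,S_m\subset X^\circ$ whose classes represent all the cosets. After
deforming, we may assume that all the $R_i$ and $S_l$ pass through one general
point $x$.

Let $\Omega$ be an open cone around $\alpha$ whose closure, apart from 0, lies
in the interior of the cone spanned by the $\gamma_i$. There is an
$\varepsilon>0$ such that, if $c$ is large, every $\beta$ as in the theorem
can be written
\[
\beta=2g\gamma_1+\sum n_i\gamma_i+[S_l],\qquad n_i\in\Z_{>0},\qquad
e:=\sum n_i\geq\varepsilon\deg\beta .
\]
Form a comb whose handle is contracted to $x$ and whose teeth are the curve
$S_l$ and $n_i$ copies of each $R_i$. If $g>0$, add as a further tooth a
rational cover of $R_1$ of degree $2g$. On it choose $g$ pairs $p_j,q_j$ of
distinct points, lying over distinct points $x_j\neq x$ of $X$. Put
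$\Delta=\sum(p_j+q_j)$.

Since $R_1$ is very free, the pullback of $T_X$ twisted by $-\Delta$ is
globally generated on this tooth, and hence on every component. So the comb
smooths to a map $f:\P^1\to X^\circ$ of class $\beta$ with
$f(p_j)=f(q_j)=x_j$. By Lemma \ref{glue} and \eqref{teeth},
\[
b^-(f^*T_X)\geq e,\qquad b^+(f^*Q)\leq s(\beta)-e+c_0,\qquad
b^-(f^*F)\geq s(\beta)+e-c_0 ,
\]
where $c_0\geq0$ depends only on $S_1,\dots,S_m$.

The number $\theta$ of \eqref{theta} lies between $s(\beta)-2$ and
$s(\beta)+2g$. So \eqref{margins} holds as soon as $e\geq4g+n+c_0+2$, which is
the case for large $c$. Proposition \ref{smoothing} now gives the required
curves through $\tau\geq g$ general points. For large $c$, Lemma \ref{upper}
also applies and gives $\tau_g(\beta)\leq\tau$.
\end{proof}

\section{Curves in Fano manifolds}\label{fanosec}
\begin{cor}\label{fano}
Let $X$ be a Fano manifold of dimension $n\geq3$ and Picard number one, with
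semistable tangent bundle. There is a constant $c$ such that, for every
$g\geq0$, every integral curve class of degree at least $c(g+1)$ contains a
smooth balanced curve of genus $g$ with general moduli.
\end{cor}
\begin{proof}
A Fano manifold is rationally connected, and for $\alpha$ of positive degree
we have
\[
\mu^+_\alpha(T_X)=\frac{-K_X\cdot\alpha}{n}<\frac{-K_X\cdot\alpha}{n-1}.
\]
Apply Corollary \ref{criterion}(i).
\end{proof}

Semistability is known for all smooth Fano complete intersections
\cite{subramanian,pw}. These contain lines, so every degree $e\geq c(g+1)$
occurs. Among Fano manifolds of Picard number one, semistability also holds
for those of index one \cite{reid} and those of dimension at most 6
\cite{hwang}. It holds as well for the K\"ahler--Einstein ones, which include
the homogeneous spaces $G/P$. Thus the congruence conditions that prevent
$T_X|_C$ from being balanced on quadrics and Grassmannians
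\cite{ran,mioranci} have no effect on $N$ in large degree.

For rational curves, there is also a bound that depends only on the dimension.

\begin{cor}
Let $M$ and $\beta$ be as in Lemma \ref{gm}. Suppose that $T_X$ is
$\beta$-semistable and $-K_X\cdot\beta\geq n^3/2$. Then a general member of
$M$ is a smooth balanced curve.
\end{cor}
\begin{proof}
Put $\mu=-K_X\cdot\beta/n$, so that $\mu\geq n^2/2$. By Lemma \ref{gm},
\[
b^-(f^*T_X)\geq\mu-\frac{n-1}2\geq n,\qquad
b^+(f^*T_X)\leq\mu+\frac{n-1}2\leq\frac{n\mu-2}{n-1}.
\]
So a general $f$ is an embedding, and Corollary \ref{formula}(iii) applies.
\end{proof}

Finally, some hypothesis on $T_X$ is needed in Corollary \ref{fano}.

\begin{example}\label{kanemitsu}
Let $X$ be Pasquier's horospherical variety of type
$(B_4,\omega_3,\omega_4)$, whose tangent bundle was shown to be unstable by
Kanemitsu \cite{kanemitsu}. We use the description given there. The variety
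$X$ is Fano of dimension 14, with Picard group $\Z H$ and $-K_X=6H$. A blowup
of $X$ is a $\P^2$-bundle over a homogeneous variety $Y$ of dimension 12 and
index 5. The ample generator on $Y$ pulls back to $H$ minus the exceptional
divisor.

Hence $T_X$ has a torsion-free quotient of rank 12 with $c_1=5H$. By Lemma
\ref{upper}, a curve of genus $g$ and $H$-degree $e\gg g$ passes through at
most $(5e+9(1-g))/11$ general points. The expected number is
$\lfloor(6e+11(1-g))/13\rfloor$. Since $5/11<6/13$, this Fano manifold of
Picard number one contains no balanced curves of any given genus in large
degree.
\end{example}

\begin{thebibliography}{99}
\bibitem{atanasov} A. Atanasov, \emph{Interpolation and vector bundles on
curves}, arXiv:1404.4892.
\bibitem{aly} A. Atanasov, E. Larson and D. Yang, \emph{Interpolation for
normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019).
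\bibitem{cao} A. Cao, \emph{Balancedness of normal bundles of rational curves
in Grassmannians}, arXiv:2609.19381.
\bibitem{cl} A. Cela and C. Lian, \emph{Interpolation for rational curves with
secants}, arXiv:2607.01432.
\bibitem{clv} I. Coskun, E. Larson and I. Vogt, \emph{Normal bundles of
rational curves in Grassmannians}, arXiv:2404.08102.
\bibitem{survey} I. Coskun, E. Larson and I. Vogt, \emph{Stability of natural
bundles on curves}, arXiv:2602.03944.
\bibitem{cr} I. Coskun and E. Riedl, \emph{Normal bundles of rational curves
on complete intersections}, arXiv:1705.08441.
\bibitem{djhs} A. J. de Jong, X. He and J. Starr, \emph{Families of rationally
simply connected varieties over surfaces and torsors for semisimple groups},
Publ. Math. IH\'ES \textbf{114} (2011).
\bibitem{gkp} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and
semistable sheaves}, Int. Math. Res. Not. (2016).
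\bibitem{hartshorne} R. Hartshorne, \emph{Cohomological dimension of algebraic
varieties}, Ann. of Math. \textbf{88} (1968).
\bibitem{hwang} J.-M. Hwang, \emph{Stability of tangent bundles of low
dimensional Fano manifolds with Picard number 1}, Math. Ann. \textbf{312}
(1998).
\bibitem{iwasaki} H. Iwasaki, \emph{Normal bundle splitting strata of rational
curves in toric varieties}, arXiv:2609.39309.
\bibitem{kanemitsu} A. Kanemitsu, \emph{Fano manifolds and stability of
tangent bundles}, J. Reine Angew. Math. \textbf{774} (2021), arXiv:1912.12617.
\bibitem{kodaira} K. Kodaira, \emph{A theorem of completeness of
characteristic systems for analytic families of compact submanifolds of
complex manifolds}, Ann. of Math. \textbf{75} (1962).
\bibitem{kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.
\bibitem{lv} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether
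curves}, Forum Math. Pi \textbf{11} (2023).
\bibitem{lr} B. Lehmann and E. Riedl, \emph{Restricted tangent bundles for
general free rational curves}, Int. Math. Res. Not. (2023).
\bibitem{merkulov} S. Merkulov, \emph{Geometry of Kodaira moduli spaces},
arXiv:dg-ga/9503012.
\bibitem{mioranci} L. Mioranci, \emph{Restricted tangent bundle of rational
curves on projective hypersurfaces}, arXiv:2507.13927.
\bibitem{prt} A. Patel, E. Riedl and D. Tseng, \emph{Moduli of linear slices
of high degree hypersurfaces}, arXiv:2005.03689.
\bibitem{pw} T. Peternell and J. Wi\'sniewski, \emph{On stability of tangent
bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. \textbf{4} (1995).
\bibitem{ran0} Z. Ran, \emph{Balanced rational curves and minimal rational
connectedness of Fano hypersurfaces}, arXiv:2008.01235.
\bibitem{ran} Z. Ran, \emph{Interpolation of curves on Fano hypersurfaces},
arXiv:2201.09793.
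\bibitem{reid} M. Reid, \emph{Bogomolov's theorem $c_1^2\leq4c_2$}, Proc.
Intl. Symp. on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978.
\bibitem{sacchiero} G. Sacchiero, \emph{Fibrati normali di curve razionali
dello spazio proiettivo}, Ann. Univ. Ferrara Sez. VII \textbf{26} (1980).
\bibitem{shen} M. Shen, \emph{On the normal bundles of rational curves on Fano
3-folds}, Asian J. Math. \textbf{16} (2012).
\bibitem{subramanian} S. Subramanian, \emph{Stability of the tangent bundle
and existence of a K\"ahler--Einstein metric}, Math. Ann. \textbf{291} (1991).
\bibitem{tz} Z. Tian and H. R. Zong, \emph{One-cycles on rationally connected
varieties}, Compos. Math. \textbf{150} (2014).
\end{thebibliography}
\end{document}
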